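\documentclass[letterpaper, 10 pt, conference]{ieeeconf}
\usepackage{amsmath,amssymb}
\usepackage[noadjust]{cite}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{defin}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Rf}{\mathcal{R}}
\newcommand{\gopt}{\gamma_{\mathrm{opt}}}
\newcommand{\re}{\operatorname{Re}}

\title{\LARGE \bf Optimal $H_\infty$ State Feedback Beyond\\ Symmetric and Hurwitz State Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lidstr\"om and Rantzer showed that $u=B^TA^{-1}x$ is an optimal $H_\infty$ state feedback law when the state matrix $A$ is symmetric and Hurwitz, and that the optimal value is that of a least squares problem. We determine all state matrices for which the least squares value, taken at the worst frequency, is attained for every $B$. They are the matrices that become negative definite, in every orthonormal basis, when the lower triangle is mirrored onto the upper one. This class is an open convex cone containing the symmetric Hurwitz matrices. We give an optimal static gain throughout the cone, and a sharp bound on the asymmetry that it admits. Furthermore, we solve the problem for all symmetric state matrices, stable or not. For these, every achievable performance level is met without loss by an explicit distributed controller with one state per plant state.
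\end{abstract}

\section{Introduction}
In the control of large systems, a formula for the optimal performance is valuable because it shows how the answer depends on the plant. Few such formulas exist in $H_\infty$ control. One is due to Lidstr\"om and Rantzer \cite{LR}. For $\dot x=Ax+Bu+w$ with $A$ symmetric and Hurwitz, the gain $B^TA^{-1}$ minimizes the $H_\infty$ norm from $w$ to $(x,u)$, and the minimum is $\|(A^2+BB^T)^{-1}\|^{1/2}$. This is the least cost at which the worst constant disturbance can be balanced.

We ask how far this result extends. Consider the system
\begin{equation}\label{intro}
\dot x=\underbrace{\begin{bmatrix}-2&1\\-1&-2\end{bmatrix}}_Ax+\underbrace{\begin{bmatrix}1\\1\end{bmatrix}}_Bu+w.
\end{equation}
Constant disturbances give the lower bound $1/\sqrt5$, but the same least squares argument at frequency $\sqrt3/2$ gives the larger bound $2/\sqrt{19}$. The gain $B^TA^{-T}$ is not optimal. Nevertheless, the larger bound is attained, by the gain
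\[
L_*=-\begin{bmatrix}\tfrac23&\tfrac25\end{bmatrix}=B^T\begin{bmatrix}-3/2&0\\0&-5/2\end{bmatrix}^{-1}.
\]
Our main theorem shows that this is a property of $A$ alone: the worst least squares bound is attained whatever $B$ is. It also identifies every matrix $A$ with this property.

For a given plant, the achievable performance can be computed by Riccati methods \cite{DGKF}, and the optimum itself was analyzed by Scherer \cite{Sch}. The formula of \cite{LR} has been extended to infinite dimensions and general disturbance matrices \cite{BMR}, and to relaxation systems \cite{PBR}; see also \cite{Pates} on passive reciprocal networks. The work closest to ours is that of Bergeling, Pates and Rantzer \cite{BPR}. They derive the least squares bound at every frequency. They also show that the least squares gain at a frequency $\omega_0$ is optimal if it is real, stabilizes the plant, and places the peak of the closed-loop gain at $\omega_0$. For a state space system with $B\ne0$, that gain is real only if $\omega_0=0$, so their criterion does not cover (\ref{intro}). Vladu and Rantzer \cite{VR}, see also \cite{Vladu}, prove that $B^TA^{-T}$ is optimal for a class of positive systems. All these results give sufficient conditions. We know of no earlier description of the state matrices for which the bound is attained for every $B$.

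Section II contains the main theorem, and Section III measures how much asymmetry it allows. Section IV solves the symmetric problem without any stability assumption on $A$. Section V shows that symmetric plants have distributed optimal controllers also when $A^{-1}$ is dense. Section VI returns to (\ref{intro}), and Section VII concludes.

All matrices are real unless they depend on frequency, and $j=\sqrt{-1}$. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the spectral norm, and $\prec$, $\preceq$ for the semidefinite order. The positive semidefinite square root of $N\succeq0$ is $N^{1/2}$. Zero counts as an imaginary number. Throughout,
\[
S=(A+A^T)/2,\qquad K=(A-A^T)/2.
\]

\section{An optimal $H_\infty$ state feedback law}
Consider the system
\begin{equation}\label{sys}
\dot x=Ax+Bu+Hw,
\end{equation}
where $x\in\mathbb R^n$ is measured, $(A,B)$ is stabilizable and $H\neq0$. The setting of \cite{LR} is $H=I$. A controller is any finite-dimensional proper linear time invariant system from $x$ to $u$. It is stabilizing if the closed-loop state matrix is Hurwitz. Let $G$ be the closed-loop transfer function from $w$ to $(x,u)$. We call $\gamma>0$ \emph{achievable} if some stabilizing controller gives $\|G\|_\infty\le\gamma$. The infimum of the achievable levels is $\gopt$.

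Define
\begin{align}
M(\omega)&=(j\omega I-A)(j\omega I-A)^*+BB^T,\nonumber\\
\gamma_*&=\max_{\omega\in\mathbb R}\|H^TM(\omega)^{-1}H\|^{1/2}.\label{gstar}
\end{align}
Stabilizability gives $M(\omega)\succ0$. The number $w^*H^TM(\omega)^{-1}Hw$ is the least value of $|x|^2+|u|^2$ subject to $j\omega x=Ax+Bu+Hw$. Thus $\gamma_*$ is the least squares bound of \cite{BPR}, which ignores causality. Define also
\begin{align*}
N_\gamma&=AA^T+BB^T-\gamma^{-2}HH^T,\\
\F_\gamma&=\{F:\ A-F\text{ is symmetric},\ FF^T\preceq N_\gamma\}.
\end{align*}
The set $\F_\gamma$ is compact and convex.

\begin{defin}
For a square matrix $T$, let $\Rf(T)$ be the symmetric matrix that agrees with $T$ on and below the diagonal. The matrix $A$ is \emph{triangularly negative definite} if
\[
\Rf(U^TAU)\prec0\quad\text{for every orthogonal }U.
\]
It is \emph{triangularly negative semidefinite} if this holds with $\preceq$.
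\end{defin}

The triangularly negative definite matrices form a convex cone, which is open because the orthogonal group is compact. The diagonal entries of $\Rf(U^TAU)$ show that its members satisfy $S\prec0$, so they are Hurwitz. Its symmetric members are exactly the symmetric Hurwitz matrices.

\begin{theo}\label{main}
Consider the system (\ref{sys}).

a) If $A$ is triangularly negative definite, then the minimum of $\|G\|_\infty$ over all stabilizing controllers is $\gamma_*$. It is attained by the static gain
\[
L_*=B^T(A-F_*)^{-1},
\]
where $F_*$ is the element of $\F_{\gamma_*}$ of least Frobenius norm.

b) If $A$ is triangularly negative semidefinite, then $\gopt=\gamma_*$.

c) Both conditions are necessary. Let $H=I$. If $A$ is not triangularly negative definite, there is an invertible $B$ for which $\gamma_*$ is not achievable. If $A$ is not triangularly negative semidefinite, there is an invertible $B$ for which $\gopt>\gamma_*$.
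\end{theo}

\begin{proof}
We use Lemmas~\ref{kyp} and~\ref{syn} in the Appendix.

\emph{Step 1: $\F_\gamma$ is nonempty if and only if $\gamma\ge\gamma_*$.}
Any $F$ with skew-symmetric part $K$ satisfies
\begin{equation}\label{factor}
(j\omega I-F)(j\omega I-F)^*=\omega^2I+2j\omega K+FF^T.
\end{equation}
The inequality $\gamma\ge\gamma_*$ means that $M(\omega)\succeq\gamma^{-2}HH^T$ for all $\omega$. By (\ref{factor}) with $F=A$, this reads
\begin{equation}\label{freq}
\omega^2I+2j\omega K+N_\gamma\succeq0\quad\text{for all }\omega\in\mathbb R.
\end{equation}
If $F\in\F_\gamma$, then (\ref{factor}) implies (\ref{freq}). Conversely, assume (\ref{freq}). Put $A_0=K-I$, which is Hurwitz, and $W=N_\gamma-A_0A_0^T$. Then $(j\omega I-A_0)(j\omega I-A_0)^*+W\succeq0$ for all $\omega$. Lemma~\ref{kyp} gives a symmetric $P$ with $A_0P+PA_0^T+P^2\preceq W$, that is, $A_0+P\in\F_\gamma$.

Together with Lemma~\ref{syn}b, this step gives $\gopt\ge\gamma_*$.

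\emph{Step 2: The element $F$ of least Frobenius norm in $\F_\gamma$ has only imaginary eigenvalues.}
Suppose that $Fy=\mu y$ with $y\ne0$ and $\alpha=\re\mu\ne0$. The real symmetric matrix $\Delta=\re(yy^*)$ is positive semidefinite and nonzero. Scale $y$ so that $\|\Delta\|=1$. Then $\Delta^2\preceq\Delta$ and $F\Delta+\Delta F^T=2\alpha\Delta$, so
\[
(F-\alpha\Delta)(F-\alpha\Delta)^T\preceq FF^T-\alpha^2\Delta.
\]
Hence $F-\alpha\Delta\in\F_\gamma$. Taking traces shows that it has smaller Frobenius norm than $F$, a contradiction.

\emph{Step 3: Let $F$ have only imaginary eigenvalues and let $A-F$ be symmetric. If $A$ is triangularly negative (semi)definite, then $A-F$ is negative (semi)definite.}
Fix a real $v\ne0$. Choose an orthogonal $U$ such that $T=U^TFU$ is in real Schur form, and put $y=U^Tv$. The matrix $T$ is block upper triangular. Each diagonal block is either the scalar $0$ or of the form
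\[
\begin{bmatrix}a&b\\c&-a\end{bmatrix},\qquad -a^2-bc>0.
\]
In particular $bc<0$. An orthogonal change of the two basis vectors of a block preserves this structure. For each such block, first rotate them so that the two corresponding entries of $y$ have the same value $\eta$. Then interchange them if necessary, so that $c>0$. The interchange swaps $b$ and $c$ and does not change $y$.

Now $\Rf(T)$ is block diagonal, and each $2\times2$ block contributes $2c\eta^2\ge0$ to $y^T\Rf(T)y$. The map $\Rf$ is linear and fixes the symmetric matrix $U^T(A-F)U$. Therefore
\begin{align*}
v^T(A-F)v&=y^T\Rf(U^TAU)y-y^T\Rf(T)y\\
&\le y^T\Rf(U^TAU)y,
\end{align*}
which proves the claim.

\emph{Step 4: Proof of a) and b).}
In case a), Steps 1--3 show that $F_*$ exists and that $A-F_*\prec0$. By Lemma~\ref{syn}a, the gain $L_*$ is stabilizing and achieves the lower bound $\gamma_*$.

In case b), let $\gamma>\gamma_*$. The left side of (\ref{freq}) is then positive definite for all $\omega$, and its smallest eigenvalue tends to infinity with $|\omega|$. So (\ref{freq}) still holds with $N_\gamma-\delta I$ in place of $N_\gamma$, for some $\delta>0$. Steps 1--3, applied with this matrix, give an $F$ with $A-F\preceq0$ and $FF^T\preceq N_\gamma-\delta I$. For small $\epsilon>0$, Lemma~\ref{syn}a applies to $F+\epsilon I$. Hence $\gamma$ is achievable.

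\emph{Step 5: Proof of c).}
For an orthogonal $U$ with columns $u_1,\dots,u_n$, put
\[
R=U\,\Rf(U^TAU)\,U^T,\qquad F_0=A-R.
\]
Then $U^TF_0U$ is strictly upper triangular. Take $\gamma>0$ so small that
\begin{equation}\label{badB}
B=(\gamma^{-2}I+F_0F_0^T-AA^T)^{1/2}
\end{equation}
is defined and invertible. Then $N_\gamma=F_0F_0^T$, and (\ref{factor}) gives
\[
M(\omega)=\gamma^{-2}I+(j\omega I-F_0)(j\omega I-F_0)^*.
\]
Since $F_0$ is singular, $\gamma_*=\gamma$.

We claim that $\F_{\gamma_*}=\{F_0\}$. If $F_0+\Delta\in\F_{\gamma_*}$, then $\Delta$ is symmetric and $F_0\Delta+\Delta F_0^T+\Delta^2\preceq0$. Hence
\[
2u_i^T\Delta F_0^Tu_i+|\Delta u_i|^2\le0\quad\text{for all }i.
\]
The vector $F_0^Tu_i$ lies in the span of $u_{i+1},\dots,u_n$. Downward induction on $i$ gives $\Delta u_i=0$ for all $i$, as claimed.

If $\gamma_*$ is achievable, Lemma~\ref{syn}b with $H=I$ now gives $R=A-F_0\prec0$. If $\gopt=\gamma_*$, the same lemma gives, for each $\gamma'>\gamma_*$, an $F\in\F_{\gamma'}$ with $A-F\preceq0$. These matrices are bounded, and any limit point as $\gamma'\downarrow\gamma_*$ belongs to $\F_{\gamma_*}$. Hence $R\preceq0$. Choosing $U$ so that $R$ is not negative definite, or not negative semidefinite, proves c).
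\end{proof}

\begin{remark}
If $A$ is symmetric and Hurwitz, then $M(\omega)=\omega^2I+A^2+BB^T$. The maximum in (\ref{gstar}) is at $\omega=0$, and $F_*=0$. Thus Theorem~\ref{main}a contains the theorem of \cite{LR}. In general, $F_*$ is found from a single semidefinite program, with no iteration over $\gamma$.
\end{remark}

\begin{remark}
Without symmetry, neither the maximum over $\omega$ nor the correction $F_*$ can be dropped. Let $H=I$ and $K\neq0$. If $B$ is chosen so that $AA^T+BB^T=\beta I$, then $\lambda_{\min}(M(\omega))$ equals $\beta$ at $\omega=0$ and $\beta-\|K\|^2$ at $\omega=\|K\|$. Next, let $A$ be triangularly negative definite and take $B$ from (\ref{badB}). The last assertion of Lemma~\ref{syn}b shows that $B^TR^{-1}$ is the only optimal static gain. So every mirrored version $R$ of $A$ is needed for some $B$.
\end{remark}

\begin{remark}
The performance output $(Cx,Du)$, with $C$ and $D$ invertible, is covered by replacing $(A,B,H)$ with $(CAC^{-1},CBD^{-1},CH)$. In \cite{LR}, the matrix $CAC^{-1}$ has to be symmetric. Here the admissible weights $C$ form an open set.
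\end{remark}

\section{Admissible asymmetry}
We now give a test that involves only eigenvalues. Write the eigenvalues of $K$ as $\pm j\kappa_k$, with $\kappa_1\ge\dots\ge\kappa_{\lfloor n/2\rfloor}\ge0$ and an additional zero if $n$ is odd. Put
\[
c(K)=\frac2n\sum_{k=1}^{\lfloor n/2\rfloor}\kappa_k\cot\frac{(2k-1)\pi}{2n}.
\]

\begin{prop}\label{test}
The matrix $A$ is triangularly negative definite if $\lambda_{\max}(S)<-c(K)$, and only if $\lambda_{\min}(S)<-c(K)$. In particular, $K-aI$ is triangularly negative definite if and only if $a>c(K)$.
\end{prop}

The underlying estimate belongs to the classical theory of triangular truncation. The weights $1/(2k-1)$ below go back to Matsaev and to Gohberg and Krein \cite{GK}, the logarithmic growth for matrices to Kahan \cite{Kahan}, and the cotangent sum appears in Mathias \cite{Mathias}. We prove the real version that we need.

\begin{proof}
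Since $\Rf(U^TAU)=U^TSU+\Rf(U^TKU)$, it suffices to show that
\begin{equation}\label{cK}
\max_{U,\ |y|=1}y^T\Rf(U^TKU)y=c(K).
\end{equation}
Let $J$ be the skew-symmetric matrix with entries $J_{il}=\operatorname{sign}(i-l)y_iy_l$. The quadratic form in (\ref{cK}) equals $\operatorname{tr}((U^TKU)^TJ)$.

The matrices $J\pm yy^T$ are triangular with diagonal entries $\pm y_i^2$, and $\det(zI-J+tyy^T)$ is affine in $t$. Hence
\[
2\det(zI-J)=\prod_i(z-y_i^2)+\prod_i(z+y_i^2).
\]
For $\mu>0$, it follows that $j\mu$ is an eigenvalue of $J$ exactly when $\phi(\mu)=\sum_i\arctan(y_i^2/\mu)$ is an odd multiple of $\pi/2$.

If $y$ has $n'$ nonzero entries, then $\phi$ decreases strictly from $n'\pi/2$ to $0$. Define $\mu_k$ by $\phi(\mu_k)=(2k-1)\pi/2$ for $1\le k\le\lfloor n'/2\rfloor$. The rank of $J$ is even and at most $n'$, so the $\pm j\mu_k$ are all its nonzero eigenvalues, and they are simple. By concavity, $\phi(\mu)\le n\arctan(1/(n\mu))$. Therefore
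\[
\mu_k\le\frac1n\cot\frac{(2k-1)\pi}{2n},
\]
with equality for all $k$ when every $y_i$ equals $n^{-1/2}$.

By von Neumann's trace inequality \cite{HJ},
\[
\operatorname{tr}((U^TKU)^TJ)\le2\sum_k\kappa_k\mu_k\le c(K).
\]
Equality holds for $y_i=n^{-1/2}$ if $U$ is chosen so that $U^TKU$ and $J$ take their real canonical forms in the same orthonormal basis, with the blocks ordered and oriented alike.
\end{proof}

Since $\cot t\le1/t$ on $(0,\pi/2)$, we have for $K\ne0$
\[
c(K)\le\frac4\pi\sum_k\frac{\kappa_k}{2k-1}\le\frac2\pi\bigl(2+\ln\operatorname{rank}K\bigr)\|K\|.
\]
Thus a network with a fixed number of asymmetric links needs an amount of damping that does not grow with its size. The logarithm cannot be removed: if all $\kappa_k=1$, then $c(K)\sim(2/\pi)\ln n$.

\begin{remark}
For $a>c(K)$, Step 3 applies to the pairs $(K-aI,F_*)$ and $(-K-aI,-F_*)$. This gives $\|F_*-K\|\le c(K)$. Hence the optimal gain of Theorem~\ref{main} has the form $L_*=B^T(S+\Sigma)^{-1}$, where $\Sigma$ is symmetric and $\|\Sigma\|\le c(K)$, whatever $B$ and $H$ are.
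\end{remark}

\section{Symmetric state matrices that are not Hurwitz}
For a symmetric $A$ with a positive eigenvalue, Theorem~\ref{main}c shows that $\gopt$ can exceed $\gamma_*$. The problem still has an explicit solution, based on the classical use of a matrix square root for Riccati equations with symmetric data. In this section
\[
\gamma_*=\|H^T(A^2+BB^T)^{-1}H\|^{1/2},
\]
and $N_\gamma\succeq0$ exactly when $\gamma\ge\gamma_*$.

\begin{theo}\label{sym}
Consider (\ref{sys}) with $A$ symmetric. A level $\gamma$ is achievable if and only if $\gamma\ge\gamma_*$ and $N_\gamma^{1/2}\succ A$. It is then achieved by the static gain
\[
L_\gamma=B^T\bigl(A-N_\gamma^{1/2}\bigr)^{-1}.
\]
Moreover,
\begin{equation}\label{gopt}
\gopt=\min\{\gamma\ge\gamma_*:\ N_\gamma^{1/2}\succeq A\}.
\end{equation}
An optimal controller exists if and only if $N_{\gamma_*}^{1/2}\succ A$, and then $\gopt=\gamma_*$.
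\end{theo}

\begin{proof}
Sufficiency is Lemma~\ref{syn}a with $F=N_\gamma^{1/2}$. For $\gamma\ge\gamma_*$, put $X_\gamma=N_\gamma^{1/2}-A$. Then
\begin{equation}\label{ric}
AX_\gamma+X_\gamma A+X_\gamma^2=BB^T-\gamma^{-2}HH^T.
\end{equation}
The square root is operator monotone \cite{HJ}, so $X_\gamma$ is nondecreasing in $\gamma$. It is also continuous.

We first show that
\begin{equation}\label{kernel}
\ker X_\gamma\subset\ker H^T\ \Longrightarrow\ \ker X_\gamma=\{0\}.
\end{equation}
For any $v\in\ker X_\gamma$, (\ref{ric}) gives
\begin{equation}\label{balance}
|B^Tv|^2=\gamma^{-2}|H^Tv|^2.
\end{equation}
Under the hypothesis of (\ref{kernel}) we get $B^Tv=0$, and then (\ref{ric}) gives $X_\gamma Av=0$. So $\ker X_\gamma$ is invariant under $A$. If it is nontrivial, it contains a $v\ne0$ with $Av=av$ and $B^Tv=0$. Since $N_\gamma^{1/2}v=av$, we have $a\ge0$. This contradicts stabilizability.

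Let $\gamma$ be achievable, so that $\gamma\ge\gamma_*$, and take $F$ from Lemma~\ref{syn}b. It is symmetric, and $F\preceq(F^2)^{1/2}\preceq N_\gamma^{1/2}$. Hence $X_\gamma\succeq F-A\succeq0$, and so $\ker X_\gamma\subset\ker(F-A)\subset\ker H^T$. By (\ref{kernel}), $X_\gamma\succ0$. This proves necessity.

By continuity, $X_{\gopt}\succeq0$. Conversely, suppose that $X_\gamma\succeq0$ and $\gamma'>\gamma$. Then $X_{\gamma'}\succeq X_\gamma$, so any $v\in\ker X_{\gamma'}$ satisfies (\ref{balance}) for both $\gamma$ and $\gamma'$. This forces $H^Tv=0$. By (\ref{kernel}), $X_{\gamma'}\succ0$, so $\gamma'$ is achievable. This proves (\ref{gopt}).

Finally, if $\gopt>\gamma_*$, then $X_{\gopt}$ is singular, since otherwise a smaller level would be achievable. The last assertion follows.
\end{proof}

For $A\preceq0$, which includes consensus dynamics, (\ref{gopt}) gives $\gopt=\gamma_*$. The optimum is then attained exactly when $A$ and $N_{\gamma_*}$ have no common null vector.

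\begin{example}
Let $A=\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$, $B=\left[\begin{smallmatrix}1\\0\end{smallmatrix}\right]$ and $H=I$. Then $N_\gamma=\operatorname{diag}(2-\gamma^{-2},1-\gamma^{-2})$ and $\gamma_*=1$. For $\gamma\ge1$, the condition $N_\gamma^{1/2}\succeq A$ reads $(2-\gamma^{-2})(1-\gamma^{-2})\ge1$. Hence $\gopt=(1+\sqrt5)/2$, and no controller attains it.
\end{example}

\section{Distributiveness and scalability}
The gain $B^TA^{-1}$ is sparse when $A$ is diagonal and $B$ is sparse \cite{LR}, but it is usually dense when $A$ couples the states. One can compute $u$ by solving a sparse linear system \cite{BPR}, which still requires instantaneous communication across the network. The next theorem replaces this computation by a local filter. A fast filter can be expected to give nearly the same performance. In fact nothing is lost, for a positive and explicit time constant.

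\begin{theo}\label{dist}
Consider (\ref{sys}) with $A$ symmetric, and put $\rho=\|A^2+BB^T\|^{1/2}$. Let $Z$ be symmetric with $Z^2\preceq N_\gamma$ and $Z-A\succeq\epsilon I$, where $\epsilon>0$. For $0<\tau\le\epsilon^2/(16\rho^2)$, the controller
\begin{equation}\label{filter}
\tau\dot p=(A-Z)p+x,\qquad u=-B^Tp
\end{equation}
is stabilizing and gives $\|G\|_\infty\le\gamma$.
\end{theo}

\begin{proof}
Put $X=Z-A$ and $D=A^2+BB^T-Z^2$. Then
\[
\gamma^{-2}HH^T\preceq D\preceq\rho^2I,\qquad X^2+BB^T=D+XZ+ZX.
\]
Also $\|A\|,\|Z\|\le\rho$, so $\epsilon\le2\rho$ and $\tau\le1/4$.

Let the complex vectors $x,p,u,w$ solve the closed-loop equations at $s=j\omega$. Then $x=(\tau sI+X)p$. Substitution in (\ref{sys}) gives $Hw=Dp+r$, where
\begin{align*}
r&=\bigl[XZ-\tau\omega^2I+j\omega(X-\tau A)\bigr]p\\
&=\bigl[(\tau sI+X)(sI+Z)-\tau s(A+Z)\bigr]p.
\end{align*}
The first expression yields
\begin{align*}
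|x|^2+|u|^2&=p^*(X^2+BB^T)p+\tau^2\omega^2|p|^2\\
&=p^*Dp+2\re p^*r+(2\tau+\tau^2)\omega^2|p|^2.
\end{align*}
In the second expression, the singular values of $\tau sI+X$ are at least $\epsilon$, and those of $sI+Z$ are at least $|\omega|$. Since $\epsilon\ge4\rho\sqrt\tau$ and $2\tau\le\sqrt\tau$,
\[
|r|\ge(\epsilon-2\tau\rho)|\omega||p|\ge3\rho\sqrt\tau\,|\omega||p|.
\]
Hence $(2\tau+\tau^2)\omega^2|p|^2\le|r|^2/\rho^2$. With $q=p+r/\rho^2$, we obtain
\begin{align}
|x|^2+|u|^2&\le p^*Dp+2\re p^*r+|r|^2/\rho^2\nonumber\\
&\le2\re q^*(Dp+r)-q^*Dq\nonumber\\
&\le2\re q^*Hw-\gamma^{-2}|H^Tq|^2\le\gamma^2|w|^2,\label{gain}
\end{align}
where the second inequality uses $r^*Dr\le\rho^2|r|^2$.

It remains to prove stability. For $w=0$, (\ref{gain}) gives $x=0$ and hence $p=0$. So the closed loop has no imaginary eigenvalue for any $\tau$ in the stated interval. As $\tau\to0$, $n$ of its eigenvalues tend to those of $A-BB^TX^{-1}$, and the other $n$, multiplied by $\tau$, tend to those of $-X$ \cite{KKO}. The first matrix is Hurwitz by Lemma~\ref{syn}a with $F=Z$, and $-X\prec0$. Thus the closed loop is stable for small $\tau$, and by continuity on the whole interval.
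\end{proof}

A local choice of $Z$ is always available. Put $f_0=0$ and
\[
f_k(t)=\frac t\rho\sum_{i=0}^{k-1}\binom{2i}{i}4^{-i}\Bigl(1-\frac t{\rho^2}\Bigr)^i,\qquad k\ge1.
\]

\begin{coro}\label{local}
Let $A$ be symmetric, let $\gamma$ be achievable, and put $\delta=\lambda_{\min}(N_\gamma^{1/2}-A)>0$. Then $Z=f_k(N_\gamma)$ satisfies the hypotheses of Theorem~\ref{dist}, with $\epsilon=\delta/2$, for every $k\ge\rho^2/\delta^2$. With $\epsilon=\lambda_{\min}(Z-A)$, one can take $k=0$ if $A\prec0$, and $k=1$ if $A\preceq0$.
\end{coro}

\begin{proof}
Write $t=\rho^2\eta^2$ with $0<\eta\le1$. The infinite series corresponding to $f_k(t)$ has sum $\sqrt t$. Its coefficients $\binom{2i}{i}4^{-i}$ are positive and decreasing. Hence $f_k(t)\ge0$ and, for $k\ge1$,
\[
0\le\sqrt t-f_k(t)\le\rho\eta(1-\eta^2)^k\le\rho\eta e^{-k\eta^2}\le\frac{\rho}{2\sqrt k}.
\]
Also $f_k(0)=0$. Since $0\preceq N_\gamma\preceq\rho^2I$, we get $Z^2\preceq N_\gamma$, and $Z-A\succeq(\delta/2)I$ for $k\ge\rho^2/\delta^2$.

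The case $A\prec0$, $Z=0$ is immediate. If $A\preceq0$, then $N_\gamma/\rho-A$ and $N_\gamma^{1/2}-A$ are positive semidefinite with the same kernel. The second matrix is nonsingular, so the first is too.
\end{proof}

To interpret the result, join two states by an edge if they are coupled by $A$, $BB^T$ or $HH^T$. In (\ref{filter}), the equation for $p_i$ uses $x_i$ and the controller states within distance $\max(1,2k)$ of $i$. Each input uses the controller states at the nodes that it actuates. The bounds on $k$ and $\tau$ do not involve the size of the network, except through $\rho$, $\delta$ and $\epsilon$.

In particular, for every symmetric and Hurwitz $A$, the controller
\begin{equation}\label{simple}
\tau\dot p=Ap+x,\qquad u=-B^Tp
\end{equation}
has the sparsity of the plant. For $\tau\le\lambda_{\min}(-A)^2/(16\rho^2)$, it is optimal for all $H$ at once. The following example shows that a static gain cannot do the same.

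\begin{example}
Let $H=I$, and let $A$ be tridiagonal with $-3$ on the diagonal and $1$ beside it. Its eigenvalues lie in $(-5,-1)$. Let $B$ be the lower triangular Cholesky factor of $25I-A^2$, which has two subdiagonals. Then $\gamma_*=1/5$ and $N_{\gamma_*}=0$. By Lemma~\ref{syn}b, the only optimal static gain is $B^TA^{-1}$. Its last row is a nonzero multiple of the last row of $A^{-1}$, which has no zero entries. So the last input has to read all $n$ states. In contrast, the local controller (\ref{simple}) with $\tau=1/400$ is optimal for every $n$.
\end{example}

\section{Numerical example}
Consider the following family, which contains (\ref{intro}):
\[
A=\begin{bmatrix}-a&1\\-1&-a\end{bmatrix},\quad B=\begin{bmatrix}b\\b\end{bmatrix},\quad H=I,
\]
where $a>0$ and $0<b^2<2$. Here $c(K)=1$, and
\[
\lambda_{\min}(M(\omega))=\omega^2+a^2+1+b^2-\sqrt{b^4+4\omega^2}.
\]
The minimum is at $\omega_0=\sqrt{1-b^4/4}$, which gives
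\[
\gamma_*=\bigl(a^2+b^2-b^4/4\bigr)^{-1/2}.
\]
The matrix
\[
F_*=\begin{bmatrix}-b^2/2&1\\-1&b^2/2\end{bmatrix}
\]
satisfies $F_*F_*^T=N_{\gamma_*}$ and has eigenvalues $\pm j\omega_0$. It is the only element of $\F_{\gamma_*}$. Indeed, if $F_*+\Delta\in\F_{\gamma_*}$ and $F_*^Ty=\pm j\omega_0y$, then
\[
0\ge y^*(F_*\Delta+\Delta F_*^T+\Delta^2)y=|\Delta y|^2,
\]
so $\Delta=0$.

Since $A-F_*=-\operatorname{diag}(a-b^2/2,\,a+b^2/2)$, Lemma~\ref{syn} shows that $\gamma_*$ is achievable exactly when $a>b^2/2$. The only optimal static gain is then
\[
L_*=-\begin{bmatrix}\dfrac b{a-b^2/2}&\dfrac b{a+b^2/2}\end{bmatrix}.
\]
For $a=2$ and $b=1$ we obtain the values in Section I, whereas $B^TA^{-T}=-[\,3/5\ \ 1/5\,]$. If $a>1$, the bound is attained for every $b$. If $a<1$, it is not attained once $b^2\ge2a$, although $A$ is normal and Hurwitz. This agrees with the threshold in Proposition~\ref{test}.

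\section{CONCLUSIONS}
The least squares bound on the $H_\infty$ state feedback performance is attained for every input matrix if and only if the state matrix is triangularly negative definite. The symmetric Hurwitz matrices of \cite{LR} are the symmetric members of this open cone. For symmetric state matrices, a matrix square root solves the problem with no stability assumption, and every achievable level is met by a local controller of the same order as the plant.

Some questions are left open. The eigenvalue test is exact when $S$ is a multiple of the identity, but we have no efficient exact test in general. For nonsymmetric $A$, the optimal value is explicit, while the gain comes from a convex program and need not be sparse. Finally, when a symmetric plant has no optimal controller, our bound on the communication radius grows without limit as $\gamma$ approaches $\gopt$. We do not know whether such growth is necessary.

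\section*{APPENDIX}
\begin{lem}\label{kyp}
Let $A_0$ be Hurwitz and $W$ symmetric. If $(j\omega I-A_0)(j\omega I-A_0)^*+W\succeq0$ for all real $\omega$, then there is a symmetric $P$ with $A_0P+PA_0^T+P^2\preceq W$.
\end{lem}
\begin{proof}
Apply the non-strict Kalman--Yakubovich--Popov lemma \cite{Rantzer} to the controllable pair $(A_0^T,I)$ with the weight $\operatorname{diag}(-W,-I)$, and take a Schur complement.
\end{proof}

\begin{lem}[Bounded real lemma \cite{ZDG}]\label{brl}
If $\mathcal A$ is Hurwitz and $\|\mathcal C(sI-\mathcal A)^{-1}\mathcal B\|_\infty<\gamma$, then there is an $\mathcal X\succ0$ with
\[
\mathcal A\mathcal X+\mathcal X\mathcal A^T+\mathcal X\mathcal C^T\mathcal C\mathcal X+\gamma^{-2}\mathcal B\mathcal B^T\prec0.
\]
\end{lem}

The last lemma adapts the completion of squares in \cite{LR} to non-strict inequalities and dynamic controllers. See \cite{Sch} for the general theory.

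\begin{lem}\label{syn}
Consider the system (\ref{sys}).

a) If $F\in\F_\gamma$ and $A-F\prec0$, then $L=B^T(A-F)^{-1}$ is stabilizing and gives $\|G\|_\infty\le\gamma$.

b) If $\gamma$ is achievable, there is an $F\in\F_\gamma$ with $A-F\preceq0$ and $\ker(A-F)\subset\ker H^T$. If $\gamma$ is achieved by a static gain $L$, then $F$ can be chosen so that also $FF^T+E^TE\preceq N_\gamma$, where $E=B^T-L(A-F)$.
\end{lem}

\begin{proof}
For symmetric $X$ and any $Y$,
\begin{multline}\label{square}
AX+XA^T+BY+Y^TB^T+X^2+Y^TY+\gamma^{-2}HH^T\\
=(A+X)(A+X)^T+(Y+B^T)^T(Y+B^T)-N_\gamma.
\end{multline}

a) Take $X=F-A$ and $Y=LX=-B^T$. Then (\ref{square}) is negative semidefinite. With $P=X^{-1}\succ0$ and $A_L=A+BL$, this gives
\[
PA_L+A_L^TP+I+L^TL+\gamma^{-2}PHH^TP\preceq0.
\]
Hence $A_L$ is Hurwitz, and $\frac d{dt}x^TPx\le\gamma^2|w|^2-|x|^2-|u|^2$ along closed-loop trajectories. Integration gives the bound.

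b) Let $(\mathcal A,\mathcal B,\mathcal C)$ be the closed loop of a stabilizing controller that achieves $\gamma$. Denote its state by $\xi$, and write $x=\Pi\xi$ and $u=\Lambda\xi$. Then
\[
\Pi\mathcal A=A\Pi+B\Lambda,\quad\Pi\mathcal B=H,\quad\mathcal C^T\mathcal C=\Pi^T\Pi+\Lambda^T\Lambda.
\]
For $\gamma'>\gamma$, take $\mathcal X$ from Lemma~\ref{brl} at level $\gamma'$, and put $X=\Pi\mathcal X\Pi^T$ and $Y=\Lambda\mathcal X\Pi^T$. Multiplying the inequality of that lemma by $\Pi$ and $\Pi^T$ shows that (\ref{square}) is negative definite at level $\gamma'$. In particular, $X$ and $Y$ stay bounded as $\gamma'\downarrow\gamma$.

The same inequality gives $\mathcal A\mathcal X+\mathcal X\mathcal A^T\preceq-(\gamma')^{-2}\mathcal B\mathcal B^T$. Therefore
\[
X\succeq(\gamma')^{-2}\int_0^\infty g(t)g(t)^T\,dt,\qquad g(t)=\Pi e^{\mathcal At}\mathcal B.
\]
Pass to a limit point $(X,Y)$ as $\gamma'\downarrow\gamma$, and set $F=A+X$. Then $X\succeq0$ and
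\[
FF^T+(Y+B^T)^T(Y+B^T)\preceq N_\gamma.
\]
If $Xv=0$, then $g(t)^Tv=0$ for all $t\ge0$, and $t=0$ gives $H^Tv=0$. For a static gain, $Y=LX$, so $Y+B^T=E$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{LR} C. Lidstr\"om and A. Rantzer, ``Optimal distributed $H_\infty$ state feedback for systems with symmetric and Hurwitz state matrix,'' arXiv:1510.00070, 2015.
\bibitem{DGKF} J. C. Doyle, K. Glover, P. P. Khargonekar, and B. A. Francis, ``State-space solutions to standard $H_2$ and $H_\infty$ control problems,'' \emph{IEEE Trans. Automat. Control}, vol. 34, pp. 831--847, 1989.
\bibitem{Sch} C. Scherer, ``The state-feedback $H_\infty$-problem at optimality,'' \emph{Automatica}, vol. 30, 1994.
\bibitem{BMR} C. Bergeling, K. A. Morris, and A. Rantzer, ``Closed-form H-infinity optimal control for a class of infinite-dimensional systems,'' \emph{Automatica}, vol. 117, 2020.
\bibitem{PBR} R. Pates, C. Bergeling, and A. Rantzer, ``On the optimal control of relaxation systems,'' arXiv:1909.07219, 2019.
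\bibitem{Pates} R. Pates, ``Passive and reciprocal networks: From simple models to simple optimal controllers,'' arXiv:2201.12228, 2022.
\bibitem{BPR} C. Bergeling, R. Pates, and A. Rantzer, ``On closed-form H-infinity optimal control and large-scale systems,'' arXiv:1903.06444, 2019. See also ``H-infinity optimal control for systems with a bottleneck frequency,'' \emph{IEEE Trans. Automat. Control}, vol. 66, 2021.
\bibitem{VR} E. Vladu and A. Rantzer, ``On decentralized H-infinity optimal positive systems,'' \emph{IEEE Control Systems Letters}, 2022.
\bibitem{Vladu} E. Vladu, ``Stability and performance analysis on self-dual cones,'' arXiv:2411.12100, 2024.
\bibitem{GK} I. C. Gohberg and M. G. Krein, \emph{Theory and Applications of Volterra Operators in Hilbert Space}. Amer. Math. Soc., 1970.
\bibitem{Kahan} W. Kahan, ``Every $n\times n$ matrix $Z$ with real spectrum satisfies $\|Z-Z^*\|\le\|Z+Z^*\|(\log_2n+0.038)$,'' \emph{Proc. Amer. Math. Soc.}, vol. 39, pp. 235--241, 1973.
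\bibitem{Mathias} R. Mathias, ``The Hadamard operator norm of a circulant and applications,'' \emph{SIAM J. Matrix Anal. Appl.}, vol. 14, pp. 1152--1167, 1993.
\bibitem{HJ} R. A. Horn and C. R. Johnson, \emph{Matrix Analysis}, 2nd ed. Cambridge Univ. Press, 2013.
\bibitem{KKO} P. Kokotovi\'c, H. K. Khalil, and J. O'Reilly, \emph{Singular Perturbation Methods in Control: Analysis and Design}. Academic Press, 1986.
\bibitem{Rantzer} A. Rantzer, ``On the Kalman--Yakubovich--Popov lemma,'' \emph{Systems Control Lett.}, vol. 28, pp. 7--10, 1996.
\bibitem{ZDG} K. Zhou, J. C. Doyle, and K. Glover, \emph{Robust and Optimal Control}. Prentice Hall, 1996.
\end{thebibliography}

\end{document}
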